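\documentclass[10pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\title{The GUE Central Limit Theorem without Strong Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the GUE central limit theorem of Baik and Suidan, with the original moment assumption and the original exponents. The Skorohod and Koml\'os--Major--Tusn\'ady embeddings are replaced by Taylor's formula for the function $\log(a+be^u)$. The Tracy--Widom law for directed first and last passage times in thin rectangles follows.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Tracy--Widom distribution is expected to describe the fluctuations of planar last passage percolation for essentially arbitrary weights, just as the normal distribution describes those of sums. For sums, Lindeberg \cite{Lindeberg} explained this insensitivity by exchanging the summands for Gaussians one at a time. We show that an equally elementary exchange proves the following theorem of Baik and Suidan \cite{BaikSuidan} in full.

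\begin{theorem}[GUE central limit theorem]\label{main}
Let $X_i^j$, $i,j\ge1$, be independent and identically distributed, with mean $0$, variance $1$ and finite fourth moment. Put
\[
L(N,k)=\max_{0=i_0\le i_1\le\dots\le i_k=N}\ \sum_{j=1}^k\ \sum_{i=i_{j-1}+1}^{i_j}X_i^j ,
\]
and let $R(N,k)$ be the minimum of the same sums. Let $N,k\to\infty$ with $k=o(N^\alpha)$, where $\alpha<\frac3{14}$. Then
\begin{equation}\label{limits}
k^{1/6}\Bigl(\frac{L(N,k)}{\sqrt N}-2\sqrt k\Bigr)\Longrightarrow F_{GUE},
\qquad
k^{1/6}\Bigl(-\frac{R(N,k)}{\sqrt N}-2\sqrt k\Bigr)\Longrightarrow F_{GUE}.
\end{equation}
For Gaussian $X_i^j$ it is enough that $\alpha<\frac37$.
\end{theorem}

Here $F_{GUE}$ is the Tracy--Widom distribution function \cite{TW} of the Gaussian Unitary Ensemble (GUE). It is continuous, and is given by $F_{GUE}(x)=\exp\{-\int_x^\infty(y-x)q(y)^2dy\}$, where $q''=xq+2q^3$ and $q(x)\sim\mathrm{Ai}(x)$ as $x\to+\infty$.

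The theorem has a direct meaning for site percolation. Attach the weight $X_i^j$ to the site $(i,j)$, and add the weights along a lattice path from $(1,1)$ to $(N,k)$ whose steps are $(1,0)$ or $(0,1)$. The smallest and largest totals are the directed first and last passage times, $L^f(N,k)$ and $L^l(N,k)$.

\begin{corollary}[\cite{BaikSuidan}]\label{cor}
Let the weights be independent and identically distributed, with mean $\mu$, variance $\sigma^2>0$ and finite fourth moment. Let $N,k\to\infty$ with $k=o(N^\alpha)$, where $\alpha<\frac3{14}$, or $\alpha<\frac37$ if the weights are Gaussian. Then both
\[
\frac{L^l(N,k)-\mu(N+k-1)-2\sigma\sqrt{Nk}}{\sigma N^{1/2}k^{-1/6}}
\quad\text{and}\quad
-\,\frac{L^f(N,k)-\mu(N+k-1)+2\sigma\sqrt{Nk}}{\sigma N^{1/2}k^{-1/6}}
\]
converge in distribution to $F_{GUE}$.
\end{corollary}

For geometric and exponential weights, Johansson \cite{Johansson} obtained Tracy--Widom fluctuations of $L^l$ with $k$ comparable to $N$. Results for general weights start instead from a Brownian model studied by Glynn and Whitt \cite{GlynnWhitt}. For independent standard Brownian motions $B_1,B_2,\dots$, let
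\[
D(N,k)=\sup_{0=t_0\le t_1\le\dots\le t_k=N}\ \sum_{j=1}^k\bigl(B_j(t_j)-B_j(t_{j-1})\bigr).
\]
By Brownian scaling, $D(N,k)/\sqrt N$ has the law of $D(1,k)$. Baryshnikov \cite{Baryshnikov} and Gravner, Tracy and Widom \cite{GTW} proved that this is the law of the largest eigenvalue of the $k\times k$ GUE, whose eigenvalue density is proportional to $\prod_{i<j}(\xi_i-\xi_j)^2\prod_je^{-\xi_j^2/2}$. The edge asymptotics of that ensemble \cite{TW} then give, as $k\to\infty$ and whatever the value of $N$,
\begin{equation}\label{brownian}
k^{1/6}\Bigl(\frac{D(N,k)}{\sqrt N}-2\sqrt k\Bigr)\Longrightarrow F_{GUE}.
\end{equation}
This fact, which involves only Brownian motion, is also the starting point of \cite{BaikSuidan}. It is the one result that we quote.

The task is to pass from \eqref{brownian} to general weights. Baik and Suidan embed each row in a Brownian motion by Skorohod's theorem. They then control the embedding through the variance of the stopping times, Doob's inequality and the Brownian modulus of continuity. Bodineau and Martin \cite{BodineauMartin} use the Koml\'os--Major--Tusn\'ady theorem, and reach $\alpha<\frac67(\frac12-\frac1p)$ with $p>2$ moments. These two couplings also underlie the extensions to polymers \cite{ABC} and to the directed landscape \cite{McKeownZhang}.

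The work closest to ours is that of Suidan \cite{Suidan}; see also R\"ollin \cite{Rollin}. Suidan avoids embeddings by using Chatterjee's form \cite{Chatterjee} of Lindeberg's method, in which a maximum of terms $H$ is smoothed to $\beta^{-1}\log\sum e^{\beta H}$. He needs only three moments, but obtains only $\alpha<\frac17$. The obstruction is the cubic Taylor term, which does not cancel when the weights are skewed.

Our observation is that this term need not cancel. In each coordinate, the third derivative of the smoothed maximum is at most $\beta$ times the second, and the second is nonnegative. Changing the Gaussian variance from $1$ to $1\pm O(\beta)$ therefore dominates the cubic term, in whichever direction we wish. The change is harmless because it merely multiplies the Gaussian passage time by a number close to $1$. To keep the nonnegativity, we test against the functions $(L-t)_+$, where $w_+=\max(w,0)$. These are themselves maxima of affine functions, so no further smoothing is needed.

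\medskip
\noindent{\bf Note.}
The smoothing and the exchange are those of \cite{Lindeberg,Chatterjee,Suidan}. They have been used with matching moments for polymers in \cite{KrishnanQuastel,Ransford}. The bound on the third derivative by the second is the self-concordance property of the logistic loss exploited by Bach \cite{Bach}. Lemma~\ref{exchange} is akin to a theorem of Pomatto, Strack and Tamuz \cite{PST}: at equal means, a larger variance yields domination in the convex order once suitable independent noise is added. The functions $(L-t)_+$ are the classical stop-loss test functions, and the rounding in the Gaussian case appears in \cite{BaikSuidan,BodineauMartin}. We have not seen the change of variance used for this problem.

\section{Proofs}\label{sec:proofs}

We prove Theorem~\ref{main} and then deduce Corollary~\ref{cor}. Constants $C$ depend only on the law of the weights, and constants $C_q$ only on $q$. If $\xi_1,\dots,\xi_N$ are identically distributed and $q\ge1$, then Jensen's inequality and $\max_i|\xi_i|^q\le\sum_i|\xi_i|^q$ give
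\begin{equation}\label{max}
\EE\max_{i\le N}|\xi_i|\le\bigl(N\,\EE|\xi_1|^q\bigr)^{1/q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a sequence $\pi=(0=i_0\le\dots\le i_k=N)$ a path. There are at most $(N+1)^{k-1}$ paths. For an array $x=(x_i^j)_{i\le N,\,j\le k}$, write
\[
H_\pi(x)=\sum_{j=1}^k\sum_{i=i_{j-1}+1}^{i_j}x_i^j,\qquad
L(x)=\max_\pi H_\pi(x),\qquad
W(x)=\frac{L(x)-2\sqrt{Nk}}{\rho},\qquad \rho=N^{1/2}k^{-1/6}.
\]
Let $X$ be the array of weights. Since $R(N,k)=-L(-X)$ and $-X$ satisfies the same hypotheses as $X$, it suffices to show that $W(X)\Longrightarrow F_{GUE}$.

\medskip
\noindent\emph{Step 1: Gaussian weights.}
The array $G_i^j=B_j(i)-B_j(i-1)$ has independent standard normal entries, and $L(G)$ is the supremum defining $D(N,k)$ restricted to integer $t_j$. The variables $\omega_i^j=\sup_{0\le u\le1}|B_j(i+u)-B_j(i)|$ are identically distributed, and have all moments by the reflection principle. Rounding every $t_j$ down to an integer gives
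\[
0\le D(N,k)-L(G)\le2\sum_{j=1}^k\max_{0\le i<N}\omega_i^j .
\]
By \eqref{max}, $\rho^{-1}\EE|D(N,k)-L(G)|\le C_q\,k^{7/6}N^{1/q-1/2}$. If $\alpha<\frac37$, this tends to $0$ for $q$ large enough. Hence \eqref{brownian} yields $W(G)\Longrightarrow F_{GUE}$, which is the Gaussian case of the theorem. We also record that, by Brownian scaling,
\begin{equation}\label{crude}
\EE|L(G)|\le2k\,\EE\sup_{0\le u\le N}|B_1(u)|\le Ck\sqrt N .
\end{equation}

\medskip
\noindent\emph{Step 2: Exchange of the weights.}
For $t\in\RR$ and $\beta>0$, set
\[
\Phi(x)=\frac1\beta\log\Bigl(1+\sum_\pi e^{\beta(H_\pi(x)-t)}\Bigr).
\]
The argument of the logarithm has at most $(N+1)^k$ terms, and the largest is $e^{\beta(L(x)-t)_+}$. Therefore
\begin{equation}\label{soft}
0\le\Phi(x)-(L(x)-t)_+\le\beta^{-1}k\log(N+1).
\end{equation}

\begin{lemma}\label{exchange}
Let $U$ and $V$ be $N\times k$ arrays of independent copies of centered random variables $\xi$ and $\eta$, respectively, both with finite fourth moment. If
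\begin{equation}\label{hyp}
\EE\eta^2-\EE\xi^2\ge\tfrac\beta3\,\bigl|\EE\eta^3-\EE\xi^3\bigr| ,
\end{equation}
then $\EE\Phi(U)\le\EE\Phi(V)+Nk\beta^3(\EE\xi^4+\EE\eta^4)$.
\end{lemma}

\begin{proof}
Each $H_\pi$ is a sum of distinct coordinates. So, as a function of one coordinate $u$ with the others fixed, $\Phi$ has the form $f(u)=\beta^{-1}\log(a+be^{\beta u})$ with $a\ge1$ and $b\ge0$. The derivative $\theta=f'$ lies in $[0,1]$ and satisfies $\theta'=\beta\theta(1-\theta)$. Thus
\[
f''=\beta\theta(1-\theta),\qquad f'''=\beta(1-2\theta)f'',\qquad f''''=\beta^2\bigl(1-6\theta(1-\theta)\bigr)f'' .
\]
In particular $f''\ge0$, $|f'''|\le\beta f''$ and $|f''''|\le\beta^3$. Taylor's formula at $0$ now gives
\[
\EE f(\xi)-\EE f(\eta)\le\frac{f''(0)}2\Bigl(\EE\xi^2-\EE\eta^2+\frac\beta3\bigl|\EE\xi^3-\EE\eta^3\bigr|\Bigr)+\beta^3(\EE\xi^4+\EE\eta^4).
\]
By \eqref{hyp}, the first term on the right is at most $0$, whatever $a$ and $b$ are. Take $U$ and $V$ independent, and turn $U$ into $V$ one entry at a time. At each of the $Nk$ exchanges, condition on the other entries and apply the last inequality. Summing proves the lemma.
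\end{proof}

Choose $\beta=N^{-1/4}$ and $\varepsilon=\frac\beta3|\EE(X_1^1)^3|$, with $N$ so large that $\varepsilon\le1$. Let $\lambda_\pm=\sqrt{1\pm\varepsilon}$. Centered Gaussians have third moment zero, so \eqref{hyp} holds for $(U,V)=(\lambda_-G,X)$ and for $(U,V)=(X,\lambda_+G)$. As $Nk\beta^3=kN^{1/4}$, we obtain
\[
\EE\Phi(\lambda_-G)-CkN^{1/4}\le\EE\Phi(X)\le\EE\Phi(\lambda_+G)+CkN^{1/4}.
\]
Moreover $L(\lambda_\pm G)=\lambda_\pm L(G)$ and $|\lambda_\pm-1|\le\varepsilon$, so \eqref{crude} gives
\[
\EE|L(\lambda_\pm G)-L(G)|\le C\varepsilon k\sqrt N\le CkN^{1/4}.
\]
Combining these two displays with \eqref{soft}, we find that for every $t\in\RR$,
\begin{equation}\label{stoploss}
\bigl|\EE(L(X)-t)_+-\EE(L(G)-t)_+\bigr|\le CkN^{1/4}\log(N+1).
\end{equation}

\medskip
\noindent\emph{Step 3: Conclusion.}
Let $\alpha<\frac3{14}$. Taking $t=2\sqrt{Nk}+\rho y$ in \eqref{stoploss} and dividing by $\rho$ gives, for every $y\in\RR$,
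\[
\bigl|\EE(W(X)-y)_+-\EE(W(G)-y)_+\bigr|\le Ck^{7/6}N^{-1/4}\log(N+1)\longrightarrow0 .
\]
For $\delta>0$, the function $h(w)=\delta^{-1}\{(w-y)_+-(w-y-\delta)_+\}$ is bounded and continuous. The last display and Step~1 therefore show that $\EE h(W(X))\to\int h\,dF_{GUE}$. Since $\mathbf 1_{\{w>y+\delta\}}\le h(w)\le\mathbf 1_{\{w>y\}}$, it follows that
\[
\liminf\PP(W(X)>y)\ge1-F_{GUE}(y+\delta),\qquad
\limsup\PP(W(X)>y+\delta)\le1-F_{GUE}(y).
\]
As $y$ and $\delta$ are arbitrary and $F_{GUE}$ is continuous, $W(X)\Longrightarrow F_{GUE}$.
\end{proof}

The same proof covers weights with only $p$ moments, $2<p\le4$. Take $\beta=N^{-1/p}$. For $p\ge3$, the remainder after the cubic Taylor polynomial of $f$ is at most $\min(\beta^2|u|^3,\beta^3u^4)\le\beta^{p-1}|u|^p$. For $p<3$, take $\varepsilon=0$ and stop at the quadratic polynomial, whose remainder is at most $\min(\beta u^2,\beta^2|u|^3)\le\beta^{p-1}|u|^p$. In both cases \eqref{stoploss} holds with $N^{1/p}$ in place of $N^{1/4}$, because $Nk\beta^{p-1}=kN^{1/p}$ and $\beta k\sqrt N\le kN^{1/p}$. This gives \eqref{limits} for $\alpha<\frac67(\frac12-\frac1p)$, the range of \cite{BodineauMartin}. For non-Gaussian weights with $p>4$ moments, \cite{BodineauMartin} goes beyond $\frac3{14}$ and the present argument does not.

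\begin{proof}[Proof of Corollary~\ref{cor}]
Every lattice path from $(1,1)$ to $(N,k)$ has $N+k-1$ sites, so we may take $\mu=0$ and $\sigma=1$. Changing the sign of the weights reduces the claim for $L^f$ to the claim for $L^l$.

To $\pi=(i_0,\dots,i_k)$ associate the lattice path that occupies, in row $j$, the columns from $\max(i_{j-1},1)$ to $\max(i_j,1)$. Every lattice path arises in this way. It contains the sites counted by $H_\pi$ and at most one more site in each row. Hence
\[
|L^l(N,k)-L(N,k)|\le\sum_{j=1}^k\max_{i\le N}|X_i^j| ,
\]
and \eqref{max} gives $\rho^{-1}\EE|L^l(N,k)-L(N,k)|\le k^{7/6}N^{1/q-1/2}(\EE|X_1^1|^q)^{1/q}$. This tends to $0$ with $q=4$ when $\alpha<\frac3{14}$, and with $q$ large when the weights are Gaussian and $\alpha<\frac37$. Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
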